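\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fin}{\Subset}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\const}{\mathsf{c}}

\newtheorem{theorem}{Theorem}[section]
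\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{Rokhlin dimension and nuclear dimension for actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every countable, amenable, residually finite group, cocycle actions of finite Rokhlin dimension on \cstar-algebras of finite nuclear dimension have crossed products of finite nuclear dimension. The bound depends on these two dimensions only, and not on the group. This removes the box space hypothesis from a theorem of Szab\'o, Wu and Zacharias. The remaining hypothesis, amenability, is necessary. Nothing is assumed about ideals, traces or elementary subquotients. For amenable groups that need not be residually finite, we obtain a uniform bound for products of arbitrary actions with free zero-dimensional systems.
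\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many of the nuclear \cstar-algebras met in practice are crossed products, and one of the first things one wants to know about them is whether their nuclear dimension \cite{WZ10} is finite. Hirshberg, Winter and Zacharias \cite{HWZ} introduced Rokhlin dimension for this purpose, for actions of finite groups and of $\IZ$. Szab\'o, Wu and Zacharias extended it to residually finite groups. Their main theorem \cite[Theorem B]{SWZ} says that for a cocycle action $(\alpha,w):G\curvearrowright A$ and a regular approximation $\sigma$ of $G$ by finite-index subgroups,
\[
\dimnuc^{+1}(A\rtimes_{\alpha,w}G)\leq\asdim^{+1}(\square_\sigma G)\cdot\dimrok^{+1}(\alpha,\sigma)\cdot\dimnuc^{+1}(A). \tag{$*$}
\]
Here $\square_\sigma G$ is the box space, and $\dim^{+1}$ means $1+\dim$. The first factor is finite for finitely generated virtually nilpotent groups and suitable $\sigma$. But it is unbounded already along the groups $\IZ^n$, and it is infinite whenever $G$ has infinite asymptotic dimension. So $(*)$ says nothing about $\IZ\wr\IZ$, for example.

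\begin{question}
For which groups does finite Rokhlin dimension force finite nuclear dimension to pass to the crossed product? Does the bound have to depend on the group?
\end{question}

We answer both parts. Our main result is the following (see Theorem~\ref{main}).

\begin{thmintro}\label{A}
For every $r\geq0$ there is a number $\const(r)$ with the following property. Let $G$ be a countable, amenable, residually finite group with a regular approximation $\sigma$, and let $(\alpha,w):G\curvearrowright A$ be a cocycle action on a \cstar-algebra with $\dimnuc(A)\leq r$. Then
\[
\dimnuc^{+1}(A\rtimes_{\alpha,w}G)\leq\const(r)\cdot\dimrok^{+1}(\alpha,\sigma).
\]
\end{thmintro}

For every non-amenable residually finite group, even finiteness of the left-hand side fails (Remark~\ref{sharp}). Our $\const(r)$ is a polynomial in $r$ which we have not tried to optimize, so $(*)$ remains the better numerical estimate when the box space has small dimension.

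Residual finiteness is needed only to make sense of Rokhlin dimension. The statement behind Theorem~\ref{A} holds for all amenable groups (see Theorem~\ref{product}).

\begin{thmintro}\label{B}
Let a countable amenable group $G$ act freely on a zero-dimensional compact metrizable space $Y$. For every cocycle action of $G$ on a \cstar-algebra $A$ with $\dimnuc(A)\leq r$, the diagonal cocycle action satisfies
\[
\dimnuc^{+1}\big((A\otimes C(Y))\rtimes G\big)\leq\const(r).
\]
\end{thmintro}

Let us compare this with the work done since \cite{SWZ}. Cao, Fang and Wu \cite{CFW} extend the theory to residually compact groups, again by way of box spaces. The results known to us for general amenable groups restrict the coefficient algebra instead. For free minimal actions on finite dimensional spaces, finite nuclear dimension follows from the comparison theorem of Glasner and Liu \cite{GL}, through $\CZ$-stability and \cite{CETWW}; see also Elek and Tim\'ar \cite{ET}. For actions on simple, separable, unital, nuclear, stably finite $\CZ$-stable algebras, it follows from the OpenAI preprints \cite{OAI1,OAI2}. Closest in spirit to our result, Guo, Li, Zhang and Zhu \cite{GLZZ} show that uniform Roe algebras of spaces with property A have nuclear dimension at most one, whatever their asymptotic dimension.

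For separable nuclear \cstar-algebras without elementary subquotients, finite nuclear dimension is equivalent to $\CZ$-stability and to nuclear dimension at most one \cite{OAI1}. The crossed products in Theorem~\ref{A} may have many elementary subquotients, and then they are not $\CZ$-stable. Our proofs of Theorems~\ref{A} and~\ref{B} do not depend on any of the recent preprints. Combined with \cite{OAI1}, however, they give the following (see Corollary~\ref{Zstable}).

\begin{corintro}\label{Cintro}
In the setting of Theorem~\ref{A}, assume that $A$ is separable and has no nonzero elementary subquotients, and that $\dimrok(\alpha,\sigma)<\infty$. Then $A\rtimes_{\alpha,w}G$ is $\CZ$-stable and has nuclear dimension at most one.
\end{corintro}

The proof of $(*)$ covers the whole system by boundedly many families of F{\o}lner towers. For general $G$ this is impossible, so we cover only a part. This part is large for every invariant trace, bounded or not, and in every representation it contains many copies of what is left over. The remainder is then moved into the towers and absorbed by a unitary conjugation.

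Several ideas are borrowed. The absorption is modelled on the treatment of the Toeplitz algebra by Brake and Winter \cite{BW}; see also \cite{EFS}. The way the remainder is moved follows property (SI) of Matui and Sato \cite{MS} and its equivariant form \cite{Sza}. Central sequences are built from nuclear dimension approximations as in \cite{Win,RT}. The idea that a generic tensor produces full orthogonal elements, which we use in Lemma~\ref{commuting}, is due to \cite{OAI1}. Proposition~\ref{rounding} is a noncommutative counterpart, up to a constant, of the comparison results of \cite{GL,ET}, and its proof uses the classical rounding of fractional assignments along forests \cite{LST}. Lemma~\ref{halves} is a local form of equivariant uniform property Gamma; compare \cite{SW,OAI2}.

Section~1 sets up the notation and the tools. Section~2 proves a comparison result for invariant traces. Section~3 constructs towers which cover the representations of small rank, and Section~4 constructs towers of large trace. In Section~5 we absorb the remainder, and in Section~6 we deduce the results stated above.


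\section{Preliminaries}

\begin{nota}
The following conventions are in force in Sections 1--5.
\begin{itemize}
\item $G$ is a countable amenable group acting freely on a zero-dimensional compact metrizable space $Y$.
\item $A$ is a separable unital \cstar-algebra with $\dimnuc(A)\leq r$ and an action $\alpha$ of $G$. Its centre contains $C(Y)$ unitally and equivariantly. We put $B=A\rtimes_\alpha G$, with canonical unitaries $u_g$.
\item $m=2r+3$, and $C$ denotes integers that depend only on $r$ and may change from line to line.
\item $F\fin G$ means that $F$ is a finite subset, and $\Av_F=|F|^{-1}\sum_{t\in F}\alpha_t$. A clopen set $V\subset Y$ is \emph{$F$-discrete} if the sets $tV$, $t\in F$, are disjoint. By freeness, $Y$ has a finite partition into such sets.
\item $\her(a)$, $\langle a\rangle$ and $\langle a\rangle_G$ are the hereditary subalgebra, the closed ideal and the closed invariant ideal generated by $a$.
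\item $\omega$ is a free ultrafilter on $\IN$, and ``almost all $n$'' refers to $\omega$. We write $(a_n)$ for a representative of an element $a$ of $A_\omega$ or $B_\omega$. The \emph{$\eps$-test} \cite[Lemma 3.1]{KR14} is the principle that countably many conditions on representatives can be met exactly if every finite set of them can be met approximately.
\item A \emph{trace} is a lower semicontinuous tracial weight with values in $[0,\infty]$, extended to matrices without normalization, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. Invariant traces on $A$ extend to $B$.
\end{itemize}
\end{nota}

The weight which is $0$ on an ideal and $\infty$ elsewhere is a trace. So inequalities valid for all traces imply inclusions of ideals. We use the following known results, often without comment.

\begin{theorem}\label{quoted}
Let $a,b$ be positive elements of a \cstar-algebra $D$, and let $\eps>0$.
\begin{enumerate}
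\item \textup{(\cite[2.2]{KR02}, \cite[2.4]{Ror})} If $\|a-b\|<\eps$, then $(a-\eps)_+=d^*bd$ for a contraction $d$. If $a\precsim b$, then $(a-\eps)_+=v^*v$ with $vv^*\in\her(b)$.
\item \textup{(\cite{Rob11}, with \cite[2.29]{BK} for quasitraces)} If $\dimnuc(D)\leq r$ and $d_\tau(a)\leq d_\tau(b)$ for all traces $\tau$, then $a\precsim b^{\oplus(2r+2)}$.
\item \textup{(\cite{Rob09})} If $\tau(a)\leq\tau(b)$ for all traces $\tau$, then there are $c_j\in D$ with $(a-\eps)_+=\sum_jc_j^*c_j$ and $\sum_jc_jc_j^*\leq2b$, the series converging in norm.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{flow}
Let $a,b_1,\dots,b_k\in A_+$ satisfy $\tau(a)\leq\sum_i\tau(b_i)$ for all invariant traces, and let $\eps>0$. Then there are finitely many $d_{ij}\in A$ and $g_{ij}\in G$ with
\[
(a-\eps)_+=\sum_{i,j}d_{ij}^*d_{ij},\qquad\sum_j\alpha_{g_{ij}}(d_{ij}d_{ij}^*)\leq2b_i .
\]
If the hypothesis holds for all traces, one can take $g_{ij}=1$.
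\end{lemma}
\begin{proof}
Apply \ref{quoted}(3) in $M_k(B)$ to $a\oplus0$ and $\diag(b_i)$, with $\eps/2$. The $c_j$ are columns. Expand their entries in Fourier series $\sum_gu_gd_g$ and apply the conditional expectation onto $A$. This gives the assertion for $\eps/2$ with convergent series. Now truncate and use \ref{quoted}(1). For the last statement, work in $M_k(A)$.
\end{proof}

\begin{rem}\label{approx}
Let $E_n$ be unital \cstar-algebras of nuclear dimension at most $r$, and let $D\subset\prod_\omega E_n$ be a separable unital subalgebra. By \cite[3.2]{WZ10} and a diagonal argument, there are maps
\[
E_n\xrightarrow{\ \psi=(\psi_q)\ }\bigoplus_{q\in Q}M_{k(q)}\xrightarrow{\ \phi\ }E_n,\qquad Q=Q_0\sqcup\dots\sqcup Q_r,
\]
with the following properties. The map $\psi$ is c.p.c., the restriction $\phi^i$ of $\phi$ to the summands in $Q_i$ is c.p.c.\ of order zero, and in the ultraproduct $\psi|_D$ has order zero and $\phi\psi|_D$ is the inclusion. We suppress $n$, and call $q\in Q_i$ a \emph{block of colour $i$}. Three observations will be used.

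(a) By Arveson's Radon--Nikodym theorem, a c.p.\ map on $D$ that is dominated by a multiple of the inclusion is multiplication by an element commuting with $D$. In particular $\phi^i\psi(a)=h_ia=ah_i$ for $a\in D$, where $h_i=\phi^i\psi(1)$.

(b) Let $\hat\beta_q$ be the image under $\phi$ of the matrix unit $e_{11}$ of the block $q$. The supporting homomorphism \cite{WZ09} of $\phi^i$ embeds $\bigoplus_{q\in Q_i}M_{k(q)}\otimes\her(\hat\beta_q)$ into the ambient algebra, with $\phi^i(M)=\sum_qM_q\otimes\hat\beta_q$. The hereditary subalgebras may be formed in any \cstar-algebra containing $E_n$. If $\theta>0$ and $z_q\in\her((\hat\beta_q-\theta)_+)$ are uniformly bounded, then $z=\sum_{q\in Q_i}\psi_q(1)\otimes z_q$ satisfies
\begin{equation}\label{central}
az=\sum_{q\in Q_i}\psi_q(a)\otimes z_q=za\qquad(a\in D).
\end{equation}
Indeed $z=h_i\sum_q1\otimes\hat\beta_q^{-1}z_q$, and similarly on the other side. At a single index $n$, the error in \eqref{central} is at most $\theta^{-1}\max_q\|z_q\|$ times the error in (a).

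(c) If one block $q_n$ is chosen for each $n$, the maps $\psi_{q_n}$ induce an order zero map $\Psi$ from $D$ to the operators on an ultraproduct of Hilbert spaces. Its supporting representation $\sigma$ satisfies $\rank\sigma(a)=\rank\Psi(a)$. Here and below, ranks lie in $\{0,1,\dots,\infty\}$.
\end{rem}

\begin{lemma}\label{blocks}
Let $X\fin A_+$, $\eps>0$ and $N\geq1$. There are a finite set $Q$ and, for $q\in Q$, positive contractions $\beta_q\in A$, representations $\sigma_q$ of $A$ and numbers $\mu_q(a)\geq0$, such that for all $a\in X$ and all traces $\tau$:
\begin{enumerate}
\item $\tau((a-\eps)_+)\leq\sum_q\mu_q(a)\tau(\beta_q)\leq\tau(a)$;
\item $\sum_q\mu_q(a)d_\tau(\beta_q)\leq(r+1)\tau(a)$;
\item $\sum_q\min\{N,\rank\sigma_q(a)\}\,d_\tau(\beta_q)\leq(r+1)d_\tau(a)$;
\item if $\mu_q(a)>0$, then $\sigma_q(a)\neq0$, and hence $\beta_q\in\langle a\rangle$.
\end{enumerate}
\end{lemma}
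\begin{proof}
Use \ref{approx} with $D=E_n=A$, rescaled so that $\phi\psi(1)\leq1$ for each $n$. The statements below hold for almost all $n$. For a small $\delta>0$ put
\[
\beta_q=(\hat\beta_q-\delta)_+,\quad\mu_q(a)=\Tr\,(\psi_q(a)-\delta)_+,\quad a^i=\sum_{q\in Q_i}(\psi_q(a)-\delta)_+\otimes\beta_q .
\]
Then $\|a-\sum_ia^i\|<\eps$, which gives the first inequality of (1). Since $a^i\leq(\phi^i\psi(a)-\delta^2)_+$, we have $\tau(a^i)\leq\tau(a^{1/2}h_ia^{1/2})$, which gives the second.

Let $f(t)=\min(1,t/\delta)$. By \ref{approx}(a), the map $f(\phi^i)\circ\psi$ is in the limit multiplication by a contraction commuting with $A$. Hence
\[
\sum_{q\in Q_i}\mu_q(a)d_\tau(\beta_q)\leq\tau\big((f(\phi^i)\psi(a)-\delta)_+\big)\leq\tau(a),
\]
and (2) follows.

Let $\nu_q(a)=\rank(\psi_q(a)-\eta_n)_+$, where $\eta_n\to0$ so slowly along $\omega$ that $(\phi^i\psi(a)-\eta_n\delta)_+\precsim a$. Then $\sum_{q\in Q_i}\nu_q(a)d_\tau(\beta_q)\leq d_\tau(a)$. It remains to find for each $q$ a representation satisfying (4) and $\min\{N,\rank\sigma_q(a)\}\leq\nu_q(a)$ on $X$. Suppose that for almost all $n$ some block $q_n$ has none, and form $\sigma$ as in \ref{approx}(c). If $\mu_{q_n}(a)>0$ for almost all $n$, then $\sigma(a)\neq0$. If $\nu_{q_n}(a)=\nu<N$ for almost all $n$, then $\rank\sigma(a)\leq\nu$. So $\sigma$ serves for almost all $q_n$, a contradiction.
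\end{proof}

\begin{defi}
Let $S\fin B$ and $\eps>0$. An element $f\in B$ is \emph{$k$-coloured on $(S,\eps)$} if there are finite dimensional algebras $\CF_1,\dots,\CF_k$, c.p.c.\ maps $\psi_j:B\to\CF_j$ and c.p.c.\ order zero maps $\phi_j:\CF_j\to B$ such that $\sum_j\phi_j\psi_j(b)$ is within $\eps$ of both $fb$ and $bf$, for all $b\in S$. An element $f\in B_\omega$ is \emph{$k$-coloured} if for each $(S,\eps)$, almost all $f_n$ are $k$-coloured on $(S,\eps)$.
\end{defi}

Numbers of colours add under sums. The set of $k$-coloured elements is norm closed, and is stable under multiplication by scalars in $[0,1]$ and under conjugation by unitaries in $B_\omega\cap B'$. Our aim is to show that $1$ is $C$-coloured.

\begin{defi}
Let $(c_t)_{t\in T}$, $T\fin G$, be orthogonal positive elements of $A$, and let $v$ be the row $(c_tu_t)_{t\in T}$. We call $E=\overline{vM_T(A)v^*}\subset B$ a \emph{tower algebra}. An ultraproduct $\prod_\omega E_n\subset B_\omega$ of tower algebras is called \emph{tame}.
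\end{defi}

Since $v^*v\in M_T(A)$, the polar decomposition of $v$ identifies $E$ with a hereditary subalgebra of $M_T(A)$. So $\dimnuc(E)\leq r$ by \cite[2.5]{WZ10}, and every element of $E_+$ is Murray--von Neumann equivalent in $M_T(B)$ to an element of $M_T(A)$.

\begin{defi}
A separable, commutative, invariant \cstar-algebra $\CC=C(\Omega)$ with $C(Y)\subset\CC\subset A_\omega\cap A'$ is called \emph{admissible}. For $R\fin G$, an open set $U\subset\Omega$ is an \emph{$R$-castle} if there is a continuous \emph{label} $\ell:U\to G$ with finite range such that $\ell(gz)=g\ell(z)$ whenever $g\in R$ and $z,gz\in U$.
\end{defi}

If $1\in K$ and $U$ is an $F^{-1}KF$-castle, then $FU$ is a $K$-castle, with $\ell(tz)=t\ell(z)$.

\begin{lemma}\label{castle}
\begin{enumerate}
\item For every $R$-castle $U$ there is a tame algebra that contains $fau_g$ whenever $a\in A$, $g\in R$ and $f,\alpha_g^{-1}(f)\in C_0(U)$.
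\item For every $(S,\eps)$ there are $F,R\fin G$ with the following property. If $U$ is an $R$-castle and $f\in C_0(U)$ is a positive contraction, then almost all entries of $\Av_F(f)$ are $(r+1)$-coloured on $(S,\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose strictly positive elements $c_t\in C_0(\ell^{-1}(t))$ and lift them to sequences of orthogonal positive elements. These define tower algebras. If $f$ lives on $\ell^{-1}(t)$, then $\alpha_g^{-1}(f)$ lives on $\ell^{-1}(g^{-1}t)$, so $fau_g$ is in the closure of $c_tu_tA_\omega u_{g^{-1}t}^*c_{g^{-1}t}$.

(2) We may assume that $S$ consists of elements $au_g$ with $g\in K$, where $1\in K$. Let $F$ be a sufficiently invariant F{\o}lner set and $R=F^{-1}KF$. Then $\bar f=\Av_F(f)$ almost commutes with $S$, and by (1), $\bar f^{1/2}S\bar f^{1/2}$ lies in a tame algebra $\prod_\omega E_n$. Take $(r+1)$-coloured approximations of $E_n$, extend their downward maps to $B$ by Arveson's theorem, and precompose with $b\mapsto\bar f_n^{1/2}b\bar f_n^{1/2}$.
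\end{proof}


\section{Comparison by invariant traces}

Lemma~\ref{flow} transports mass along the group, but gives no control of ranks. In this section we round such a transport to one with controlled ranks, at a cost that does not depend on $G$.

\begin{prop}\label{rounding}
Let $a,b$ be positive contractions in matrix algebras over $A$ with $\tau(a)\leq\tau(b)$ for all invariant traces. Then there are positive contractions $Z_g$, $g\in K\fin G$, in matrix algebras over $A$ such that all traces satisfy
\[
d_\tau\big((a-\tfrac12)_+\big)\leq\sum_g\tau(Z_g),\qquad
\sum_gd_\tau(Z_g)\leq C\tau(a),\qquad
\sum_gd_\tau(\alpha_g(Z_g))\leq Cd_\tau(b).
\]
In particular, $(a-\frac12)_+\precsim b^{\oplus C}$ over $B$.
\end{prop}
\begin{proof}
The last statement follows from the others by two applications of \ref{quoted}(2). Replacing $A$ by a matrix algebra, we assume $a,b\in A$. All inequalities below hold for all traces.

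\emph{Step 1: a fractional transport.} Let $\bar a=\min\{1,8(a-\frac18)_+\}$. By \ref{flow} we can write $\bar a=\sum_{g\in K}z_g$ with $z_g\geq0$ and $\sum_g\tau(\alpha_g(z_g))\leq16\tau(b)$. Fix $L$ with $2^L\geq8|K|$. Using a partition of unity on an interval, choose positive $f_0,\dots,f_{L+1}\in\mathrm C^*(a)$, supported in $[\frac14,1]$, such that $\sum_lf_l\leq1$, $f_0=1$ on $[\frac12,1]$, and $f_{l-1}+f_l+f_{l+1}$ acts as a unit on $f_l$ for $l\leq L$. Here $f_{-1}=0$.

For $e=(l,g)$ with $0\leq l\leq L$ and $g\in K$, put $z_e=f_l^{1/2}z_gf_l^{1/2}$. With $\eta=0$ we have
\begin{equation}\label{inv}
\begin{gathered}
\sum_g\tau(z_{l,g})\leq\tau(f_l)\leq\sum_g\tau(z_{l,g})+\eta\,d_\tau(f_l),\\
\sum_{l,g}\tau(\alpha_g(z_{l,g}))\leq16\tau(b),\qquad d_\tau(z_{l,g})\leq(r+1)d_\tau(f_l).
\end{gathered}
\end{equation}
In particular $z_e\in\langle f_l\rangle$ and $\alpha_g(z_e)\in\langle b\rangle$. We shall modify the $z_e$ finitely many times, keeping \eqref{inv} with $\eta$ as small as we like.

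\emph{Step 2: removing cycles.} Choose $F\fin G$ with $|KF|\leq2|F|$ and a partition of $Y$ into $F$-discrete sets. Consider the bipartite graph with left vertices $(l,t)$, $t\in F$, right vertices $s\in KF$, and an edge $(e,t)$ from $(l,t)$ to $gt$ for each $e=(l,g)$.

We treat the members $V$ of the partition in turn. Attach $1_V\alpha_t^{-1}(z_e)$ to the edge $(e,t)$, and attach $1_V\alpha_t^{-1}(f_l)$ and $1_V\alpha_s^{-1}(b)$ to the vertices. The element of an edge lies in the ideal generated by the element of either endpoint. Apply \ref{blocks} to all these elements. For each $q$, the numbers $\mu_q$ are weights on the edges. If their support contains a cycle, alternately add and subtract a constant along it until one weight vanishes. Repeating this gives weights $\mu'_q$ with the same sum at each vertex, supported on a forest inside the original support. Root each tree, and let each edge be owned by its endpoint farther from the root. Then each vertex owns at most one edge.

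Let $p^+_{e,t,V}$ be the sum of $\mu'_q(e,t)\beta_q$ over the $q$ for which $(e,t)$ is owned by its left endpoint. Define $p^-_{e,t,V}$ likewise with the right endpoint. Replace $z_e$ by
\[
1_{Y\setminus FV}\,z_e+\sum_{t\in F}\alpha_t(p^+_{e,t,V}+p^-_{e,t,V}).
\]
The new $z_e$ lies in the ideal generated by the old one. Parts (1) and (3) of \ref{blocks}, applied to the traces $\tau\circ\alpha_t$ and $\tau\circ\alpha_s$, show that \eqref{inv} is preserved with an arbitrarily small increase of $\eta$.

When all $V$ have been treated, put $P^\pm_{e,t}=\sum_V\alpha_t(p^\pm_{e,t,V})$. Then $z_e\in\langle P^+_{e,t}+P^-_{e,t}\rangle$ for every $t\in F$. If a vertex owns an edge for $q$, then $\sigma_q$ does not vanish on the element of that vertex. So \ref{blocks}(3) yields
\begin{equation}\label{own}
\sum_gd_\tau(P^+_{(l,g),t})\leq(r+1)d_\tau(f_l),\qquad
\sum_{l,g,t}d_\tau(\alpha_g(P^-_{(l,g),t}))\leq2(r+1)|F|d_\tau(b).
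\end{equation}

\emph{Step 3: rounding.} Apply \ref{blocks} once more, to all $z_e$, $P^\pm_{e,t}$ and $f_l$. Call a pair $(q,e)$ with $\mu_q(z_e)>0$ \emph{left} if $\sigma_q(P^+_{e,t})\neq0$ for at least half of the $t\in F$, and \emph{right} otherwise. In the second case $\sigma_q(P^-_{e,t})\neq0$ for at least half of the $t$. Averaging \ref{blocks}(3) over $t$ and using \eqref{own}, we obtain
\[
\sum_{\text{left, }l\text{ fixed}}d_\tau(\beta_q)\leq2(r+1)^2d_\tau(f_l),\qquad
\sum_{\text{right}}d_\tau(\alpha_g(\beta_q))\leq4(r+1)^2d_\tau(b).
\]
Call a pair \emph{light} if $0<\mu_q(z_e)<(40(r+1)^2)^{-1}$. For pairs that are not light, put $\nu_{q,e}=\lceil\mu_q(z_e)\rceil\leq C\mu_q(z_e)$. For fixed $q$ and $l$, let $u$ be the total weight of the light right pairs, and put $\nu_{q,e}=1$ for $\lceil u\rceil$ of them. Put $\nu_{q,e}=0$ for all other light pairs. Let $Z'_g=\bigoplus_{q,l}\beta_q^{\oplus\nu_{q,(l,g)}}$.

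By \ref{blocks}(2),(3) and the estimate for right pairs,
\[
\sum_gd_\tau(Z'_g)\leq C\sum_{l\leq L}d_\tau(f_l)\leq C\tau(a),\qquad\sum_gd_\tau(\alpha_g(Z'_g))\leq Cd_\tau(b).
\]
Only the weight of the light left pairs has been lost. So if all tolerances are small enough,
\[
\tau(f_l)\leq\sum_{q,g}\nu_{q,(l,g)}\tau(\beta_q)+\tfrac18d_\tau(f_l).
\]

\emph{Step 4: the error term.} Multiply the last inequality by $2^{-l}$, use $d_\tau(f_l)\leq\tau(f_{l-1}+f_l+f_{l+1})$ and sum over $l\leq L$. If $\tau(\bar a)<\infty$ we may cancel, and we get
\[
\tau(f_0)\leq2\sum_g\tau(Z'_g)+2^{-L}\sum_g\tau(z_g).
\]
If $\tau(\bar a)=\infty$, this is trivial. By \ref{flow}, $(f_0-\frac14)_+=c+\sum_gc_g$ with positive summands such that $\tau(c)\leq4\sum_g\tau(Z_g')$ and $\tau(c_g)\leq2^{1-L}\tau(z_g)$. Let $c'_g=(c_g-\frac1{4|K|})_+$. Then $d_\tau(c'_g)\leq\tau(z_g)$ by the choice of $L$. Every positive contraction $x\in\her((a-\frac12)_+)$ satisfies $\frac12x\leq x^{1/2}(c+\sum_gc_g')x^{1/2}$. Hence $Z_g=(Z'_g)^{\oplus8}\oplus(c'_g)^{\oplus2}$ has the required properties.
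\end{proof}


\section{Markers and castles in the central sequence algebra}

\begin{nota}
A sequence $\pi=(\pi_n)$ of representations of $A$ defines a \cstar-seminorm $\|a\|_\pi=\lim_\omega\|\pi_n(a_n)\|$ on $A_\omega$. We call $\pi$ \emph{invariant} if all $\ker\pi_n$ are invariant. For admissible $\CC=C(\Omega)$ and $w\in\mathrm C^*(A,\CC)_+$, let $\Omega_\pi(w)\subset\Omega$ be the zero set of the ideal $\{f\in\CC:\|fw\|_\pi=0\}$. When $\CC$ is enlarged, the new $\Omega_\pi(w)$ maps onto the old one. We pull back subsets of $Y$ and of $\Omega$ without changing their names.
\end{nota}

The central elements $h_i$ of \ref{approx} need not commute with each other. The next lemma provides a commuting substitute for them.

\begin{lemma}\label{commuting}
Let $\CC$ be admissible and $w_1,\dots,w_k\in\mathrm C^*(A,\CC)_+$. Then there are $\kappa>0$ and positive contractions $c_1,\dots,c_k$ in a larger admissible algebra such that at most $m$ of them are nonzero at any point, and
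\[
\max_j\|c_jw_j\|_\pi\geq\kappa\max_j\|w_j\|_\pi\qquad\text{for all }\pi.
\]
\end{lemma}
\begin{proof}
Let $D\subset A_\omega$ be any separable algebra containing $A$ and $\CC$. In Steps 1--3 we find such $c_j$ commuting with $D$ and with each other, with $\kappa$ depending only on $k$ and $r$. We may assume $k>m$.

\emph{Step 1.} Use \ref{approx}, and assign each block $q$ to an index $j$ maximizing $\|\psi_q(w_j)\|$. Let $\gamma^i_j$ be the part of $h_i$ coming from the blocks assigned to $j$. These elements commute with $D$ by \ref{approx}(a), and they are orthogonal for fixed $i$. Since $\|\pi_n(\phi^i(M))\|=\max_q\|M_q\|\|\pi_n(\hat\beta_q)\|$, we have $\|h_iw_l\|_\pi\leq\max_j\|\gamma^i_jw_j\|_\pi$ for all $l$. With $\delta=1/(2r+2)$ and $b_j=\sum_i(\gamma^i_j-\delta)_+$, it follows that
\[
\max_j\|b_jw_j\|_\pi\geq\delta\max_j\|w_j\|_\pi .
\]
Repeat this with the elements $b_jw_j$, after adding the $\gamma^i_j$ to $D$, and continue for $M$ levels. The number $M=M(k,r)$ is fixed in Step 2. Let $E_1,\dots,E_M$ be the commuting unital \cstar-algebras generated by the $\gamma^i_j$ of the various levels, and let $E$ be the algebra they generate. If $B_j$ is the product of the $b_j$ over all levels, then
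\begin{equation}\label{levels}
\max_j\|B_jw_j\|_\pi\geq\delta^M\max_j\|w_j\|_\pi .
\end{equation}

\emph{Step 2.} Call an irreducible representation $\sigma$ of $E$ \emph{crowded} if $\sigma(B_j)\neq0$ for at least $m$ indices $j$. We claim that there are orthogonal positive contractions $g_1,\dots,g_k\in E$ with $\|\sigma(g_j)\|=1$ for all $j$ and all crowded $\sigma$.

Put $k'=(r+1)k$ and choose $N$ with $2^N>2k'N$. There is an $N$-linear form $T$ on $\IR^{k'}$ that does not vanish identically on any product of $N$ planes. Indeed, the forms that do are the smooth image of a vector bundle of rank $(k')^N-2^N$ over a product of Grassmannians of dimension less than $2k'N$, so they form a null set. Let $\Gamma_\nu\in E_\nu^{k'}$ be the vector of the elements $\min(1,\gamma^i_j/\delta)$ of level $\nu$. Let $z=T(\Gamma_1,\dots,\Gamma_N)$, a self-adjoint element of $E$.

Let $\sigma$ be crowded. As $m>2(r+1)$, each $\sigma(\Gamma_\nu)$ has three entries of norm one with the same colour, and these are orthogonal. Choose states $\chi^\nu_0,\chi^\nu_1,\chi^\nu_2$ of $\sigma(E_\nu)$ taking the value $1$ on these three entries respectively. Put $v^\nu_s=(\chi^\nu_s-\chi^\nu_0)(\sigma(\Gamma_\nu))$ for $s=1,2$. The pair $(v^\nu_1,v^\nu_2)$ has entries in $[-1,1]$ and contains the identity as a $2\times2$ submatrix. Such pairs form a compact set of linearly independent pairs. Hence $\max|T(v^1_{s_1},\dots,v^N_{s_N})|$ has a positive lower bound independent of $\sigma$.

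The algebras $\sigma(E_\nu)''$ are commuting factors, so $\sigma(E)$ maps onto the minimal tensor product of the $\sigma(E_\nu)$. Thus $T(v^1_{s_1},\dots,v^N_{s_N})$ is a sum of $2^{N-1}$ differences of values of states at $\sigma(z)$. So the spectrum of $\sigma(z)$ has diameter at least some $\eta=\eta(k,r)>0$.

Now let $M=NN'$, and let $a$ be the sum of $N'$ such elements $z$, built from disjoint sets of levels. Let $\zeta$ be twice the sum of the absolute values of the coefficients of $T$. The spectrum of $\sigma(a)$ contains all sums of spectral values of the summands. It therefore contains a chain of length at least $N'\eta$ with steps at most $\zeta$. Choose $k$ orthogonal continuous functions $\IR\to[0,1]$ with a common period, each equal to $1$ on an interval of length $\zeta$. Choose $N'$ so that $N'\eta$ exceeds two periods. Applying these functions to $a$ gives the $g_j$.

\emph{Step 3.} Let $J\subset E$ be the sum of all intersections of $m$ of the ideals $\langle B_j\rangle$. An irreducible representation is crowded exactly if it is nonzero on $J$. Take $p_j\in\langle B_j\rangle$, and then $p\in J$, far out in approximate units that are quasicentral in $E$. Put
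\[
c_j=\tfrac12\big(p_j(1-p)p_j+g_j\big).
\]
These elements almost commute. A product of $m+1$ of them almost vanishes, because each term of its expansion contains two of the $g_j$, or else $1-p$ and $m$ of the $p_j$. If $\sigma$ is irreducible and $\|\sigma(B_j)\|\geq\delta^M$, then $\|\sigma(c_j)\|\geq\frac13$: use $g_j$ if $\sigma$ is crowded, and $\sigma(p)=0$ otherwise.

Given $\pi$ with $\max_l\|w_l\|_\pi>0$, choose $j$ attaining the maximum on the left of \eqref{levels}. Choose an irreducible representation $\sigma$ of $\mathrm C^*(E,w_j)$ which is contractive for $\|\cdot\|_\pi$ and attains $\|B_jw_j\|_\pi$. Then $\sigma(w_j)$ is a scalar, at least $(\delta/(r+1))^M\max_l\|w_l\|_\pi$, and $\|\sigma(B_j)\|\geq\delta^M$. So the norm inequality holds with $\kappa=\frac13(\delta/(r+1))^M$. That inequality is a condition on representatives, involving a supremum over the representations of $A$. The $\eps$-test therefore makes the approximate relations exact while retaining it.

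\emph{Step 4.} Given $1\in K\fin G$, partition $Y$ into $K$-discrete sets $V$. For each $V$ in turn, choose a family $(c_j^V)_j$ as above which also commutes with all translates of the earlier families. Then $c_j=\sum_V1_Vc^V_j$ has the same properties with the same $\kappa$, and $[\alpha_g(c_j),c_l]=0$ for $g\in K$. The $\eps$-test gives this for all $g\in G$.
\end{proof}

\begin{lemma}\label{marker}
Let $\CC$ be admissible, $w\in\mathrm C^*(A,\CC)_+$ and $F\fin G$. There are $\kappa>0$ and a positive contraction $c$ in a larger admissible algebra such that $\{c>0\}$ meets each set $Fz$ in at most $m$ points, and $\|cw\|_\pi\geq\kappa\|w\|_\pi$ for all invariant $\pi$.
\end{lemma}
\begin{proof}
Start with $c=1$, and go through the members $V$ of an $F$-discrete partition of $Y$. Apply \ref{commuting} to the elements $1_V\alpha_t^{-1}(cw)$, $t\in F$, to get $(c_t)_{t\in F}$, and multiply $c$ by $1_{Y\setminus FV}+\sum_t\alpha_t(1_Vc_t)$. This achieves the first condition for $z\in V$, and later steps only shrink $\{c>0\}$. By invariance of $\pi$, each step reduces $\|cw\|_\pi$ by at most a fixed factor.
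\end{proof}

\begin{prop}\label{castles}
Let $x_1,\dots,x_k\in A_+$, $N\geq1$ and $R\fin G$. There are an admissible algebra $C(\Omega)$, $R$-castles $U_1,\dots,U_m$ and a closed set $Z\subset U_1\cup\dots\cup U_m$ such that for every $p$ and every invariant $\pi$, the set $\Omega_\pi(x_p)$ is contained in $Z$ or has at least $N$ points in $Z$.
\end{prop}
\begin{proof}
Say that $Z$ \emph{serves} $w$ if this alternative holds for $\Omega_\pi(w)$, for all invariant $\pi$. This property survives enlargements of $Z$ and of the admissible algebra. Say that such an enlargement \emph{makes progress} for $w$ if, whenever $\Omega_\pi(w)\not\subset Z$ beforehand, $\Omega_\pi(w)$ afterwards has a point in the new $Z$ outside the old one. After $N$ enlargements that make progress, $Z$ serves $w$.

We may assume $1\in R=R^{-1}$. Put $F_1=R^{kNm}$ and $F=RF_1$.

\emph{Step 1: a set with small components.} Start with $\chi=0$. Apply \ref{marker} to $w=(1-\chi)x_p$ and $F_1$, and replace $\chi$ by $\max\{\chi,\min(1,2c/\kappa)\}$. Since $\|(c-\kappa/2)_+w\|_\pi\geq\frac\kappa2\|w\|_\pi$, this enlargement of $\{\chi=1\}$ makes progress for $x_p$. Do it $N$ times for each $p$. Then $\{\chi=1\}$ serves all $x_p$, and $\{\chi>0\}$ meets each set $F_1z$ in at most $kNm$ points. Join $z$ to $gz$ for $g\in R$. In this graph, the component of a point $z$ in $\{\chi>0\}$ is contained in $F_1z$.

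\emph{Step 2: general position.} Put $\eta=\min(1,2\chi)$, and let $Z_\eta$ be the closed set of those $z$ for which $0<\eta(tz)<1$ holds for at most $m-1$ elements $t\in F$. We shall modify $\eta$ without changing it where it is $0$ or $1$, so $Z_\eta$ can only grow. Fix $p$ and a member $V$ of an $F$-discrete partition of $Y$. We describe a modification that makes progress for $1_V(\chi-\frac12)_+x_p$.

Let $w$ be the product of this element with a positive function whose zero set is $Z_\eta$. Choose disjoint closed intervals $I_0,\dots,I_m\subset(0,1)$. Let $\rho_a:[0,1]\to[0,1]$ be continuous, $0$ to the left of $I_a$ and $1$ to the right. Let $(\lambda_a)_{a=0}^m$ be a partition of unity on $[0,1]$ with $\lambda_a=0$ on $I_b$ for $b\neq a$. Apply \ref{commuting} to
\[
w_j=w\prod_{t\in F}\lambda_{j(t)}(\alpha_t^{-1}(\eta)),\qquad j\in\{0,\dots,m\}^F,
\]
to get $(c_j)$ and $\kappa$. Choose disjoint closed intervals $\Theta_t\subset(0,\kappa/2)$, $t\in F$. For $\theta>0$, let $a(t,\theta,z)$ be the least index which is not of the form $j(t)$ with $c_j(z)>\theta$. It exists because at most $m$ of the $c_j(z)$ are nonzero. For $z\in V$ and $t\in F$, replace $\eta(tz)$ by
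\[
\frac1{|\Theta_t|}\int_{\Theta_t}\rho_{a(t,\theta,z)}(\eta(tz))\,d\theta .
\]
This is continuous in $z$, and the values $0$ and $1$ are unchanged.

If $\|w\|_\pi\neq0$, then $\|(c_j-\kappa/2)_+w_j\|_\pi\neq0$ for some $j$. So $\Omega_\pi(1_V(\chi-\frac12)_+x_p)$ has a point $z$ outside the old $Z_\eta$ with $c_j(z)>\kappa/2$ and $\lambda_{j(t)}(\eta(tz))>0$ for all $t$. At this point $a(t,\theta,z)\neq j(t)$, so all integrands take values in $\{0,1\}$. The integrand for $t$ is constant unless one of the at most $m-1$ other nonzero numbers $c_{j'}(z)$ lies in $\Theta_t$. Hence $z$ belongs to the new $Z_\eta$.

Do this $N$ times for each pair $(p,V)$, and put $Z=Z_\eta\cap\{\chi\geq\frac12\}$. Fix $p$ and $\pi$. Either some $\Omega_\pi(1_V(\chi-\frac12)_+x_p)$ has $N$ points in $Z$, or $\Omega_\pi(x_p)\cap\{\chi=1\}\subset Z$. Together with Step 1, this shows that $Z$ serves $x_p$.

\emph{Step 3: castles.} For $s=1,\dots,m$ let $\theta_s=s/(m+1)$. Let $U_s$ be the union of those components of $\{\eta>\theta_s\}$ that have no neighbour with $\eta=\theta_s$. This set is open, and on it the shape of the component is locally constant. If $z\in Z$, then $\eta(z)=1$ and $\eta$ omits some $\theta_s$ on $Fz$, so $z\in U_s$. Order the partition of Step 2. The points of a component lie in different members of it. Let $z_0$ be the point in the first such member, and define $\ell(z)$ by $z=\ell(z)z_0$. This label makes $U_s$ an $R$-castle.
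\end{proof}

\begin{defi}
For $x\in A_+$, $N\geq1$ and $K\subset G$, let $J_{N,K}(x)$ be the intersection of the kernels of all irreducible representations $\sigma$ with $\sum_{g\in K}\rank\sigma(\alpha_g(x))<N$. Write $J_N(x)=J_{N,G}(x)$.
\end{defi}

The ideal $J_N(x)$ is invariant, and it does not change when $x$ is translated. Rank is lower semicontinuous on the spectrum, so the union of the $J_{N,K}(x)$, $K\fin G$, is dense in $J_N(x)$. Every representation $\sigma$ which is nonzero on $J_{N,K}(x)$, irreducible or not, satisfies $\sum_{g\in K}\rank\sigma(\alpha_g(x))\geq N$.

\begin{cor}\label{lowrank}
Let $x_1,\dots,x_k\in A_+$, $N\geq1$, $S\fin B$ and $\eps>0$. There is a positive contraction $e\in A$ such that $1-e$ is $C$-coloured on $(S,\eps)$ and $\dist(ex_p,J_N(x_p))<\eps$ for all $p$.
\end{cor}
\begin{proof}
Take $F,R$ from \ref{castle}(2), and apply \ref{castles} to the elements $\alpha_t^{-1}(x_p)$, $t\in F$. Choose positive $f_s\in C_c(U_s)$ such that $f=\sum_sf_s$ is at most $1$ and equals $1$ on $Z$. We show that almost every entry of $\Av_F(1-f)$ works. It suffices to see that $\dist((1-f_n)x,J_N(x))\to0$ along $\omega$ for each $x=\alpha_t^{-1}(x_p)$.

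If not, there are irreducible $\sigma_n$ such that $\pi_n=\bigoplus_g\sigma_n\circ\alpha_g$ satisfies $\rank\pi_n(x)<N$ and $\|(1-f)x\|_\pi>0$. But then $\Omega_\pi(x)$ has fewer than $N$ points, so it lies in $Z$, and $\|(1-f)x\|_\pi=0$.
\end{proof}


\section{Castles of large trace}

Fix positive contractions $x_1,\dots,x_k\in A$. In this section we make the remainder in \ref{lowrank} small for all invariant traces. The first two lemmas show that in the ideals $J_N(x_p)$, mass can be concentrated on a small support.

\begin{lemma}\label{smallfull}
Let $P\subset\{1,\dots,k\}$, let $z\in\bigcap_{p\in P}J_N(x_p)$ be positive, and let $\eps>0$. There is $y\in A_+$ with $(z-\eps)_+\in\langle y\rangle_G$ and $Nd_\tau(y)\leq Cd_\tau(x_p)$ for all $p\in P$ and all invariant traces.
\end{lemma}
\begin{proof}
The element $z'=(z-\eps/3)_+$ lies in all $J_{N,K}(x_p)$, $p\in P$, for some $K\fin G$. Apply \ref{blocks} to $z'$ and the $\alpha_g(x_p)$, $g\in K$, with tolerance $\eps/3$. Let $\rho$ be the sum of the $\beta_q$ with $\mu_q(z')>0$. Then $(z-\eps)_+\in\langle(\rho-\eps')_+\rangle$ for some $\eps'>0$, and $Nd_\tau(\rho)\leq(r+1)\sum_{g\in K}d_\tau(\alpha_g(x_p))$ for all traces. Hence $\rho^{\oplus N}\precsim\bigoplus_g\alpha_g(x_p)^{\oplus C}$ over $A$.

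Apply \ref{marker} to $\rho$ and $K$ to get $c$ and $\kappa$. At most $m$ of the functions $c_g=\alpha_g^{-1}(c)$, $g\in K$, are nonzero at any point. For nonempty $I\subset K$, put $c_I=(\min_{g\in I}c_g-\max_{g\notin I}c_g)_+$, with $\max\emptyset=0$. Then $c_g=\sum_{I\ni g}c_I$, the $c_I$ with $|I|$ fixed are orthogonal, and $c_I=0$ for $|I|>m$. So $\bigoplus_gc_g\precsim1^{\oplus m^2}$ over the admissible algebra. Over $B_\omega$ we conclude that
\[
(c\rho)^{\oplus N}\precsim\bigoplus_g(c\,\alpha_g(x_p))^{\oplus C}\sim\bigoplus_g(c_gx_p)^{\oplus C}\precsim x_p^{\oplus Cm^2}.
\]
So $y_n=(\rho^{1/2}c_n\rho^{1/2}-\kappa\eps'/2)_+$ satisfies the rank estimate for almost all $n$. If $\pi_n$ has kernel $\langle y_n\rangle_G$, then $\|\rho\|_\pi\leq\kappa^{-1}\|c\rho\|_\pi\leq\eps'/2$. Thus $(\rho-\eps')_+\in\langle y_n\rangle_G$ for almost all $n$.
\end{proof}

\begin{lemma}\label{thin}
Let $z$ be a contraction as in \ref{smallfull}, and let $L\geq1$, $\eps>0$. There is $\tilde z\in\her(z)_+$ with $\|\tilde z\|\leq CL$ such that for all $p\in P$ and all invariant traces,
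\[
Ld_\tau(\tilde z)\leq\tau(z),\qquad\tau(\tilde z)\leq\tau(z)\leq\tau(\tilde z)+3\eps\,d_\tau(z)+\frac{CL}Nd_\tau(x_p).
\]
\end{lemma}
\begin{proof}
Traces in this proof are invariant. Take $y$ from \ref{smallfull}. For a cut-down $y_0$ of $y$ we can write $(z-2\eps)_+=\sum_jd_j^*d_j$, a finite sum, such that $z_0=\sum_j\alpha_{g_j}(d_jd_j^*)$ lies in $\her(y_0)$. Let $y^+\in\mathrm C^*(y)$ be a positive contraction acting as a unit on $y_0$. Then $d_\tau(z_0)\leq\tau(y^+)\leq Cd_\tau(x_p)/N$.

Let $0<\lambda\leq1/(r+1)$. Apply \ref{blocks} to $z_0$ with tolerance $1$, and put $a=\bigoplus_q\beta_q^{\oplus\lfloor\lambda\mu_q(z_0)\rfloor}$. Then
\[
d_\tau(a)\leq(r+1)\lambda\tau(z_0)\leq\tau(z),\qquad\lambda\tau(z_0)\leq\tau(a)+(r+2)\tau(y^+).
\]
For $\delta>0$, apply \ref{rounding} to $\min(1,a/2\delta)$ and $z$, and put $X=\bigoplus_g\alpha_g(Z_g)$. Then $X\precsim z^{\oplus C}$ over $A$, and $d_\tau((a-\delta)_+)\leq\tau(X)\leq d_\tau(X)\leq Cd_\tau(a)$. Write $(X-\delta)_+=v^*v$ with $vv^*\in M_C(\her(z))$, and let $z'\in\her(z)$ be the sum of the diagonal entries of $vv^*$. We have $\|z'\|\leq C$, $d_\tau(z')\leq C\lambda\tau(z)$ and
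\[
\tau(a)\leq\tau(z')+\delta d_\tau(X)+\delta d_\tau(a)\leq\tau(z')+C\delta\lambda\tau(z_0).
\]
Fix $\delta$ with $C\delta\leq\frac12$. If $\tau(y^+)<\infty$, then $\tau(z_0)<\infty$ and we may cancel. So in all cases
\[
\tau((z-2\eps)_+)=\tau(z_0)\leq\tfrac2\lambda\tau(z')+\tfrac{2(r+2)}\lambda\tau(y^+).
\]
Apply \ref{flow} to this inequality, and let $\tilde z\leq\frac4\lambda z'$ be the part transported to the first term. Then $\tau(\tilde z)\leq\tau((z-3\eps)_+)\leq\tau(\tilde z)+\frac C\lambda\tau(y^+)$. It remains to take $\lambda=1/(CL)$.
\end{proof}

\begin{nota}
Let $T_p$ be the set of invariant traces with $d_\tau(x_p)\leq1$. The \emph{$p$-rank} of a sequence $(b_n)$ in $A$ is $\lim_\omega\sup_{\tau\in T_p}d_\tau(|b_n|)$. Let $\CJ_p\subset A_\omega$ consist of the elements having a representative of finite $p$-rank which, for each $N$, has almost all entries in $J_N(x_p)$. This is an invariant, hereditary $*$-ideal, in general not closed.

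Each sequence $(\tau_n)$ in $T_p$ defines an invariant positive tracial functional $\tau(b)=\lim_\omega\tau_n(b_n)$ on $\CJ_p$, which we call a \emph{$p$-trace}. It can be computed from any representative of finite $p$-rank, and $|\tau(b)|$ is at most $\|b\|$ times this rank. Conditions quantified over all $p$-traces are conditions on representatives, so the $\eps$-test applies to them.
\end{nota}

\begin{lemma}\label{tests}
Let $z\in A_\omega$ be a positive contraction, $y_1,\dots,y_k\in(A_\omega)_+$, $L\geq1$ and $\eps>0$. There is $\tilde z\geq0$, dominated by a multiple of $z$, with $\|\tilde z\|\leq CL$ and the following property. If $z\in\CJ_p$ and $\tau$ is a $p$-trace, then
\[
|\tau(\tilde z)-\tau(z)|\leq\eps,\qquad\tau(\tilde z^2)\geq L\tau(\tilde z),\qquad\tau(\tilde zy_j)\leq4k\tau(zy_j)+\eps\quad(j\leq k).
\]
\end{lemma}
\begin{proof}
First ignore the $y_j$. Let $P=\{p:z\in\CJ_p\}$, and let $\delta>0$ be small. Apply \ref{thin} to $(z_n-\delta)_+$, with tolerances tending to $0$ and $N\to\infty$ along $\omega$. This gives $\tau(\tilde z)=\tau((z-\delta)_+)$. The second inequality follows from $\tau_n(\tilde z_n)^2\leq d_{\tau_n}(\tilde z_n)\tau_n(\tilde z_n^2)$.

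In general, use \ref{approx} for an algebra containing $z$ and the $y_j$. Put $M_q=(\psi_q(z)-\delta)_+$ and $\beta_q=(\hat\beta_q-\delta)_+$, and discard the blocks with $M_q=0$. In $A_\omega$, the element $z'=\sum_qM_q\otimes\beta_q$ satisfies $z'\leq z$ and $\|z-z'\|\leq C\delta$. As in the proof of \ref{blocks}, its part of each colour is Cuntz below $(z_n-\delta^2/2)_+$ for almost all $n$. So all sequences below have finite $p$-rank for $p\in P$.

Let $g(t)=\max(t,\delta/2)^{-1/2}$ and $Y_{q,j}=g(\psi_q(1))\psi_q(y_j)g(\psi_q(1))$. Since $\psi$ has order zero in the limit, $\psi(1)g(\psi(1))^2$ acts there as a unit on the range projections of the $M_q$. By \eqref{central}, if $X_q$ are uniformly bounded matrices with range in that of $M_q$, then
\begin{equation}\label{acts}
y_j\sum_{q\in Q_i}X_q\otimes\beta_q=\sum_{q\in Q_i}Y_{q,j}X_q\otimes\beta_q .
\end{equation}
Let $a_{q,j}$ be the least of the numbers $\delta,2\delta,4\delta,\dots$ which is at least $\Tr(M_qY_{q,j})/\Tr M_q$. Compress $\sum_jY_{q,j}/a_{q,j}$ to the range of $M_q$, and let $P_q$ be the spectral projection of this compression for $[0,2k]$. By Markov's inequality $\rank P_q\geq\frac12\Tr M_q$. Also $P_qY_{q,j}P_q\leq2ka_{q,j}P_q$.

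Sort the blocks into classes $\gamma$ by their colour and the vector $(a_{q,j})_j=(a_{\gamma,j})_j$. The number of classes is bounded independently of $n$. Put
\[
z_\gamma=\sum_{q\in\gamma}\frac{\Tr M_q}{\rank P_q}\,P_q\otimes\beta_q .
\]
Then $\|z_\gamma\|\leq2$, $z_\gamma\leq2\delta^{-1}z$, and $\sum_\gamma\tau(z_\gamma)=\tau(z')$. By \eqref{acts}, we have $z_\gamma y_jz_\gamma\leq2ka_{\gamma,j}z_\gamma^2$ and $\sum_\gamma a_{\gamma,j}\tau(z_\gamma)\leq2\tau(z'y_j)+\delta\tau(z')$. Apply the first paragraph to each $z_\gamma/2$ with a very small tolerance, and let $\tilde z$ be twice the sum of the results. Classes of the same colour are orthogonal, so $\|\tilde z\|\leq CL$. The three estimates follow if $\delta$ is small.
\end{proof}

\begin{nota}\label{setting}
Applying \ref{lowrank} with increasing precision, we obtain an invariant positive contraction $e_0\in A_\omega\cap A'$ such that $1-e_0$ is $C$-coloured and $w_p=e_0x_p\in\CJ_p$ for all $p$.

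Let $\CC$ be generated by $C(Y)$, $e_0$ and finitely many further invariant positive contractions in $A_\omega\cap A'$, all commuting with each other. Then $D=\mathrm C^*(A,\CC)$ is a quotient of some $A\otimes C([0,1]^j)$, so it has finite nuclear dimension. We write $C_D$ for constants depending only on $r$, $k$ and the number $j$ of generators. Put
\[
\CM=A_\omega\cap D',\qquad\CW_p=\{\alpha_g(w_p)f:g\in G,\ f\in\CC_+\}.
\]
The letter $\rho$ will range over the functionals $\tau(w_p\,\cdot\,)$, where $p\leq k$ and $\tau$ is a $p$-trace. These are positive tracial functionals on $\CM$ of norm at most $1$.
\end{nota}

\begin{lemma}\label{spike}
Let $L\geq1$, and for each $p$ let $y_p$ be a finite sum of products $wy$ with $w\in\CW_p$ and $y\in\CM_+$. There is $a\in\CM_+$ with $\|a\|\leq C_DL$ such that for all $p$, all $p$-traces $\tau$ and all $w\in\CW_p$,
\[
\tau(aw)=\tau(w),\qquad\tau(a^2w)\geq L\tau(w),\qquad\tau(ay_p)\leq4k\tau(y_p).
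\]
\end{lemma}
\begin{proof}
Let $\nu=\dimnuc^{+1}(D)$. We look for $a=\sum_{i<\nu}a^i$ with $a^i\in\CM_+$ and $\sum_i\tau((a^i)^2w)\geq L\tau(w)$. This is enough, since the mixed terms are nonnegative. By the $\eps$-test it suffices to meet the conditions approximately, for finitely many $w$ and finitely many commutators.

Choose small $\theta,\eta>0$. Then choose one approximation $(\psi,\phi)$ of the algebra $D$ as in \ref{approx}, with $\nu$ colours and with errors much smaller than $\theta\eta$. Put $z_q=(\hat\beta_q-\theta)_+$ and $M_q(w)=(\psi_q(w)-\eta)_+$. Let $\tilde z_q$ be given by \ref{tests} for $z_q$ and $\nu L$, with test elements specified below and a very small tolerance. Define
\[
a^i=\sum_{q\in Q_i}\psi_q(1)\otimes\tilde z_q,\qquad\bar a^i=\sum_{q\in Q_i}\psi_q(1)\otimes z_q .
\]
By \eqref{central} these almost commute with the given elements of $D$, and $\sum_i\bar a^i\approx1$. For the given $w\in\CW_p$, and also for their square roots,
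\[
a^iw\approx\sum_{q\in Q_i}M_q(w)\otimes\tilde z_q,\qquad\bar a^iw\approx\sum_{q\in Q_i}M_q(w)\otimes z_q .
\]
The right-hand sides are dominated by a multiple of $(\phi^i\psi(w)-\theta\eta)_+$, which has the form $d^*wd$. So $z_q\in\CJ_p$ whenever $M_q(w)\neq0$, and both sides have representatives of $p$-rank at most $1$. These approximations therefore persist under all $p$-traces, uniformly.

It follows that $\tau(a^iw)\approx\tau(\bar a^iw)$, and that, up to small errors,
\[
\tau((a^i)^2w)=\sum_{q\in Q_i}\Tr\big(M_q(w^{1/2})^2\big)\tau(\tilde z_q^2)\geq\nu L\,\tau((\bar a^i)^2w).
\]
Since $\nu\sum_i(\bar a^i)^2\geq(\sum_i\bar a^i)^2$, this gives the first two conditions.

For the third, write $y_p=\sum_tw_ty_t$. Let $z_q^+\in\mathrm C^*(\hat\beta_q)_+$ act as a unit on $z_q$. As test elements for $z_q$ we take the positive elements
\[
y_{q,p}=\sum_t\sum_{b,c}M_q(w_t)_{bc}\,(e_{1c}\otimes z_q^+)\,y_t\,(e_{b1}\otimes z_q^+),\qquad p\leq k .
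\]
Then $\tau(ay_p)\approx\sum_q\tau(\tilde z_qy_{q,p})$ and $\tau(y_p)\approx\sum_q\tau(z_qy_{q,p})$, and \ref{tests} compares these sums.
\end{proof}

We now average over F{\o}lner sets. The translates of $a$ need not commute, and the third condition in \ref{spike} is what keeps them from piling up.

\begin{lemma}\label{increment}
For every $\Lambda\geq2$ there is an invariant $s\in\CM$ with $0\leq s\leq\Lambda$ such that for all $\rho$ and all positive contractions $f\in\CC$,
\[
|\rho(f(s-1))|\leq\eta,\qquad\rho(f(s-1)^2)\geq\rho(f)-\eta,\qquad\text{where }\eta=C_D\Lambda^2e^{-\Lambda}.
\]
\end{lemma}
\begin{proof}
Let $F\fin G$, and let $V_1,\dots,V_l$ be an $F$-discrete partition of $Y$. We choose $a_1,\dots,a_l$ successively by \ref{spike}, with $L=2|F|$. Put
\[
\Delta_j=\Av_F(1_{V_j}a_j),\qquad\delta_j=\Av_F(1_{V_j}),\qquad X_j=\exp\sum_{i\leq j}(\Delta_i-c'\delta_i).
\]
Here $c'=4ke^c$, where $c=2C_D$ is a bound for $\|\Delta_j\|$ that does not depend on $F$. When choosing $a_j$, we use
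\[
y_p=|F|^{-1}\sum_{t\in F}1_{V_j}\alpha_t^{-1}\big(w_pX_{j-1}e^{-c'\delta_j}\big).
\]
This gives $\rho(X_{j-1}e^{-c'\delta_j}\Delta_j)\leq4k\rho(X_{j-1}e^{-c'\delta_j}\delta_j)$. Now use the Golden--Thompson inequality $\rho(e^{x+y})\leq\rho(e^xe^y)$ for finite traces \cite{Rus}, and $e^{\Delta_j}\leq1+e^c\Delta_j$. We obtain
\[
\rho(X_j)\leq\rho\big(X_{j-1}e^{-c'\delta_j}(1+c'\delta_j)\big)\leq\rho(X_{j-1}).
\]
As $\sum_j\delta_j=1$, the element $H=\sum_j\Delta_j$ satisfies $\rho(e^H)\leq e^{c'}$.

We have $H=\Av_F(a)$, where $a=\sum_j1_{V_j}a_j$ satisfies the first two conditions of \ref{spike}. Hence $\rho(fH)=\rho(f)$. Dropping the mixed terms gives $\rho(fH^2)\geq2\rho(f)$, so $\rho(f(H-1)^2)\geq\rho(f)$. Since $t^2\leq\Lambda^2e^{-\Lambda}e^t$ for $t\geq\Lambda$, the element $s_0=\min(H,\Lambda)$ satisfies the two required estimates.

Moreover $\rho(|\alpha_g(H)-H|)\leq|gF\triangle F|/|F|$. Apply the Powers--St{\o}rmer inequality, and then the function $\min(t^2,\Lambda)$, which is $2\sqrt\Lambda$-Lipschitz and hence also so for the $2$-norm of a trace. This yields
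\[
\rho\big((\alpha_g(s_0)-s_0)^2\big)\leq4\Lambda\,|gF\triangle F|/|F| .
\]
So if we first choose a F{\o}lner set $F'$ and then a far more invariant $F$, the element $\Av_{F'}(s_0)$ is almost invariant in norm and satisfies the estimates up to an arbitrarily small error. Conclude by the $\eps$-test.
\end{proof}

\begin{lemma}\label{halves}
There is an invariant positive contraction $b\in\CM$ with $\rho(b(1-b))=0$ and $\rho(fb)=\frac12\rho(f)$ for all $\rho$ and all $f\in\CC$.
\end{lemma}
\begin{proof}
Fix a large integer $\Lambda$. Put $b_0=\frac12$ and
\[
b_{j+1}=b_j+\Lambda^{-1}c_j(s_j-1),\qquad c_j=b_j(1-b_j),
\]
where $s_j$ is given by \ref{increment} for $\mathrm C^*(\CC,b_j)$ in place of $\CC$. Only one generator is added, so $\eta$ does not depend on $j$. The $b_j$ are invariant positive contractions in $\CM$. For positive contractions $f\in\CC$ we have $|\rho(fb_{j+1})-\rho(fb_j)|\leq\eta$. Expanding $c_{j+1}$ gives
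\[
\rho(c_{j+1})\leq\rho(c_j)-\Lambda^{-2}\rho(c_j^2)+3\eta\leq\rho(c_j)-\Lambda^{-2}\rho(c_j)^2+3\eta .
\]
Note that $\Lambda^3\eta\to0$ as $\Lambda\to\infty$. For large $\Lambda$ there must thus be $j<\Lambda^3$ with $\rho(c_j)\leq\Lambda^{-1/3}$, and then $\rho(c_{\Lambda^3})\leq\Lambda^{-1/3}+3\Lambda^3\eta$. So $b_{\Lambda^3}$ satisfies the conditions approximately, uniformly in $\rho$. Apply the $\eps$-test.
\end{proof}

\begin{theorem}\label{large}
For every $S\fin B$ and $\eps>0$ there is a positive contraction $e\in A$ such that $1-e$ is $C$-coloured on $(S,\eps)$, and
\[
\tau(x_p^{1/2}ex_p^{1/2})\leq\eps\,d_\tau(x_p)
\]
for all $p\leq k$ and all invariant traces $\tau$.
\end{theorem}
\begin{proof}
Take $F$ and $R$ from \ref{castle}(2) for $(S,\eps/2)$, with $1\in R=R^{-1}$. Choose $T\fin G$ with $|T|>(1-\eps/2)|RT|$, and an $RT$-discrete partition of $Y$. Given a linear order on the partition, let $\ell(y)$ be the $t\in RT$ for which $t^{-1}y$ lies in the earliest member, and put $U=\ell^{-1}(T)$. If $g\in R$ and $y,gy\in U$, each of the two selected points is a candidate for the other selection, so they agree. Thus $U$ is a clopen $R$-castle. Each $y$ lies in $U$ for a proportion $|T|/|RT|$ of the orders. So for some $l$ there are $R$-castles $U_1,\dots,U_{2^l}\subset Y$, with repetitions, such that $2^{-l}\sum_j1_{U_j}\geq1-\eps/2$.

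Apply \ref{halves} $l$ times, each time adding the new element to $\CC$. This gives $b_1,\dots,b_l$. The $2^l$ products $q_j=\prod_i(2b_i-1)_\pm$ are orthogonal and invariant, and $\rho(fq_j)=2^{-l}\rho(f)$ for $f\in C(Y)$. The function $h=\sum_jq_j1_{U_j}$ vanishes off the $R$-castle $\bigcup_jU_j\cap\{q_j>0\}$, and $\rho(1-\Av_F(h))\leq\eps/2$.

Put $e=e_0(1-\Av_F(h))$. Then $\tau(ex_p)\leq\eps/2$ for all $p$-traces, and $1-e=(1-e_0)+\Av_F(e_0h)$. So almost every $e_n$ has the required properties for $\tau\in T_p$. The other invariant traces are handled by scaling, the case $d_\tau(x_p)=\infty$ being trivial.
\end{proof}


\section{Absorbing the remainder}

We first show that large rank inside a tower algebra yields many mutually separated copies of one element.

\begin{lemma}\label{copies}
Let $\CE=\prod_\omega E_n$ be tame, and let $D\subset\CE$ be a separable subalgebra. Let $\emptyset\neq\Sigma=\Sigma^*\fin D$, $L\geq1$, and $w_p,y_p\in D_+$ for $p$ in a finite set $P$. Assume that $\rank\sigma(y_p)\geq L|P||\Sigma|$ for every representation $\sigma$ of $D$ with $\sigma(w_p)\neq0$. Then for every $\eps>0$ there are positive contractions $\rho^i_{p,n}\in E_n$ and contractions $z^i_{p,l}\in\CE\cap y_pB_\omega$, for $0\leq i\leq r$ and $1\leq l\leq L$, such that:
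\begin{enumerate}
\item $\lim_\omega\dist\big(w_{p,n},\langle\sum_i\rho^i_{p,n}\rangle\big)\leq\eps$;
\item $(z^i_{p,l})^*z^i_{p,l}$ has a representative whose entries act as units on the $\rho^i_{p,n}$;
\item $(z^i_{p,l})^*b\,z^i_{p',l'}=0$ for $b\in\Sigma$ and $(p,l)\neq(p',l')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin the unit of $B$ to the $E_n$ and use \ref{approx}. For a small $\delta>0$, let $Q_i(p)$ consist of the $q\in Q_i$ with $\|\psi_q(w_p)\|>\delta$. Put $\rho^i_{p,n}=\sum_{q\in Q_i(p)}(\hat\beta_q-\delta)_+$. As in the proof of \ref{blocks}, this lies in $\langle w_{p,n}\rangle\subset E_n$ for almost all $n$, and (1) holds.

There is $\theta>0$ such that for almost all $n$ and all $q\in Q_i(p)$, the matrix $\psi_q(y_p)$ has at least $L|P||\Sigma|$ eigenvalues above $\theta$. Otherwise \ref{approx}(c) would give a representation contradicting the hypothesis. For each $q$, go through the pairs $(p,l)$ with $q\in Q_i(p)$ in a fixed order. Choose a unit vector $\xi_{q,p,l}$ in this spectral subspace, and write it as $\psi_q(y_p)\xi'_{q,p,l}$ with $\|\xi'_{q,p,l}\|\leq\theta^{-1}$. By counting dimensions, we can take it orthogonal to $\psi_q(by_{p'})\xi'_{q,p',l'}$ for all $b\in\Sigma$ and all earlier pairs $(p',l')$.

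Let $f:[0,1]\to[0,1]$ be continuous, $0$ on $[0,\delta/2]$ and $1$ on $[\delta,1]$. Regard vectors as first columns of matrices, and put
\[
z^i_{p,l}=\sum_{q\in Q_i(p)}\xi_{q,p,l}\otimes f(\hat\beta_q),\qquad z'=\sum_{q\in Q_i(p)}\xi'_{q,p,l}\otimes\hat\beta_q^{-1}f(\hat\beta_q).
\]
Then (2) holds. By \ref{approx}(a) we have $z^i_{p,l}=y_ph_iz'$, and so
\[
bz^i_{p,l}=\phi^i\psi(by_p)z'=\sum_q\psi_q(by_p)\xi'_{q,p,l}\otimes f(\hat\beta_q).
\]
This gives (3) when $(p',l')$ precedes $(p,l)$. The other case follows by taking adjoints.
\end{proof}

\begin{prop}\label{move}
There is a finite set $I=I_1\sqcup\dots\sqcup I_m$, depending only on $r$, with the following property. For every $L\geq1$ there are tame algebras $\CE_s$, positive contractions $e,f_s,g_s\in B_\omega\cap B'$ $(s\leq m)$, and elements $y_{c,l}\geq0$ and $v_{c,l}$ of $B_\omega$ $(c\in I$, $l\leq L)$, such that:
\begin{enumerate}
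\item $1-e-\sum_sf_s$ is $C$-coloured, $g_s\leq mf_s$, and $f_sB\cup g_sB\subset\CE_s$;
\item for $c\in I_s$ we have $y_{c,l}\in\CE_s$, $g_sy_{c,l}=y_{c,l}$ and $ey_{c,l}=0$, and $y_{c,l}By_{c,l'}=0$ for $l\neq l'$;
\item $v_{c,l}$ commutes with $A$, $y_{c,l}v_{c,l}=v_{c,l}$, and $v_{c,l}^*u_gv_{c,l}=0$ for $g\neq1$;
\item $v_{c,l}^*v_{c,l}$ does not depend on $l$, and $\sum_cv_{c,l}^*v_{c,l}=e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $1\in K=K^{-1}\fin G$ and $\eps>0$. Let $S=S^*$ be a finite set of contractions $au_g$, $g\in K$, containing these $u_g$. It suffices to find tower algebras and elements of $B$ of norm at most $C$ which satisfy the relations up to $C\eps$, with $S$, $S\cap A$ and $K$ in place of $B$, $A$ and $G$. The element $e$ will be a product of three factors $e_1,e_2,e_3$. Each is chosen to commute, to any required precision, with the finitely many elements of $B$ fixed before it.

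\emph{Step 1: reduction to finitely many elements of $A$.} Take one approximation $(\psi,\phi)$ of $A$ as in \ref{approx}, very accurate on $S\cap A$, with blocks $p\in P=P_0\sqcup\dots\sqcup P_r$. Splitting the blocks along a $K$-discrete partition of $Y$, we may assume that the image of each block lies under $1_V$ for some $K$-discrete $V$. Put
\[
x_p=\Big(\hat\beta_p-\frac1{2r+2}\Big)_+,\qquad h'_i=\sum_{p\in P_i}\psi_p(1)\otimes x_p,\qquad H=\sum_i(h_i')^2 .
\]
Then $\sum_ih'_i\geq\frac13$, so $H\geq1/(9(r+1))$. By \eqref{central}, $H$ almost commutes with $S\cap A$. Let $x_p^+\in\mathrm C^*(\hat\beta_p)_+$ act as a unit on $x_p$. Let $\Sigma$ be the set of all elements $(e_{1a}\otimes x_p^+)\,b\,(e_{a'1}\otimes x^+_{p'})$ with $b\in S$, and put $N=L|P||\Sigma|$.

\emph{Step 2: small rank.} By \ref{lowrank} there is a positive contraction $e_1\in A$ such that $1-e_1$ is $C$-coloured on $(S,\eps)$, and
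\[
w_p=(x_pe_1x_p-2\eps)_+\in J_{N,K'}(x_p)\qquad(p\in P)
\]
for some finite symmetric set $K'\supset K$.

\emph{Step 3: room for the remainder.} Choose a very invariant F{\o}lner set $F$, and put $K_1=KFF^{-1}K'$. Apply \ref{castles} to the $w_p$, with $1$ in place of $N$ and $R=K_1^{-1}K'K_1$. Choose positive $\chi_s\in C_c(U_s)$ with $\sum_s\chi_s=1$ on $Z$. For invariant $\pi$, if $\|w_p\|_\pi\neq0$ then $\|\chi_sw_p\|_\pi\neq0$ for some $s$. By a diagonal argument, there is $\delta>0$ such that for all invariant $\pi$ and all $p$,
\begin{equation}\label{full}
\max_s\|\chi_sw_p\|_\pi\leq\delta\quad\Longrightarrow\quad\|w_p\|_\pi<\eps .
\end{equation}
Let $\chi'_s=\sum_{t\in K'}\alpha_t^{-1}(\chi_s)$. Choose a positive contraction in $C_c(F^{-1}K'U_s)$ which equals $1$ on $F^{-1}\operatorname{supp}\chi_s'$, and let $g_s$ be its image under $\Av_F$. Put
\[
f_s=g_s\big/\max\Big(1,\sum_{s'}g_{s'}\Big),\qquad e_2=1-\sum_sf_s .
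\]
These functions are almost invariant. They satisfy $g_s\chi_s'=\chi'_s$, $e_2\chi'_s=0$ and $g_s\leq mf_s$. Let $\CE_s$ be the tame algebra given by \ref{castle}(1) for the $K'$-castle $K_1U_s$. It contains $f_sAu_g$ and $g_sAu_g$ for $g\in K$.

We apply \ref{copies} in $\CE_s$ to the pairs $(\chi_sw_p,\chi'_sx_p)$ and the set $g_s\Sigma g_s$, with tolerance $\delta$. To check the hypothesis, let $\sigma$ be a representation of a sufficiently large separable subalgebra with $\sigma(\chi_sw_p)\neq0$. Then $\sigma(\chi w_p)\neq0$ for the restriction $\chi$ of $\chi_s$ to one level set of the label. The map $a\mapsto\sigma(\chi a)$ has order zero, and its supporting representation is nonzero on $J_{N,K'}(x_p)$. So $\sum_{t\in K'}\rank\sigma(\chi\alpha_t(x_p))\geq N$. In $\CE_s$, the element $\chi\alpha_t(x_p)$ is Murray--von Neumann equivalent to $\alpha_t^{-1}(\chi)x_p$. The latter elements are orthogonal because their labels differ, and their sum is at most $\chi'_sx_p$. Hence $\rank\sigma(\chi_s'x_p)\geq N$.

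We obtain $\rho^{s,i}_{p,n}$ and $z^{s,i}_{p,l}\in\chi_s'x_pB_\omega$. Put $\rho_{p,n}=\bigoplus_{s,i}\rho^{s,i}_{p,n}$, and let $J_{p,n}$ be the ideal of $B$ that it generates. Apply \eqref{full} to representations with kernels $A\cap J_{p,n}$. This shows that $(w_p-\eps)_+\in J_{p,n}$ for almost all $n$.

Now fix one index $n$ at which this holds and at which the relations of this step hold to high precision. From here on all symbols denote $n$-th entries, with $z^{s,i}_{p,l}\in x_pB$. The element $\rho_p$ is Murray--von Neumann equivalent to a positive contraction $\tilde\rho_p$ in a matrix algebra over $A$. With $w_p'=(w_p-2\eps)_+$, there is thus a number $M$ such that
\[
d_\tau(w'_p)\leq M\tau(\tilde\rho_p)\qquad\text{for all $p$ and all invariant traces }\tau .
\]

\emph{Step 4: small trace.} Apply \ref{large} to the elements $w'_p$, with a large finite set and a tolerance below $2\eps/M$, to get $e_3$. Put $a_p=(w_p')^{1/2}e_3(w_p')^{1/2}$. By \ref{rounding}, applied to $\min(1,a_p/2\eps)$ and $\tilde\rho_p$, we have $(a_p-\eps)_+\precsim\rho_p^{\oplus C_0}$ over $B$, where $C_0$ depends only on $r$. Let
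\[
e=e_3^{1/2}e_2^{1/2}e_1e_2^{1/2}e_3^{1/2}.
\]
Then $x_pex_p$ is within $5\eps$ of $e_2^{1/2}a_pe_2^{1/2}$. So by \ref{quoted}(1) we can write
\[
(x_pex_p-8\eps)_+=\sum_{s\leq m}\ \sum_{i\leq r}\ \sum_{j\leq C_0}(d_p^{s,i,j})^*d_p^{s,i,j},\qquad d_p^{s,i,j}\in\overline{\rho^{s,i}_pBx_p}.
\]

\emph{Step 5: assembling.} Let $I_s$ be the set of tuples $c=(s,i,j,i')$ with $0\leq i,i'\leq r$ and $j\leq C_0$. Define
\[
y_{c,l}=\sum_{p\in P_{i'}}1\otimes z^{s,i}_{p,l}(z^{s,i}_{p,l})^*,\qquad
v_{c,l}=\Big(\sum_{p\in P_{i'}}\psi_p(1)\otimes z^{s,i}_{p,l}d_p^{s,i,j}\Big)H^{-1/2}.
\]
We verify the relations, all of which are meant approximately.

For (2), note that $y_{c,l}$ is a sum of elements $azz^*a^*$ with $z=z^{s,i}_{p,l}$ and $a=e_{b1}\otimes x_p^+\in A$. We have $g_sz=z$, $e_2z=0$ and $g_sa\in\CE_s$, and the $a$ commute with $g_s$ and $e_2$. This gives the first three relations. The last one is \ref{copies}(3).

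For (3), commutation with $S\cap A$ is \eqref{central}, and $y_{c,l}v_{c,l}=v_{c,l}$ follows from \ref{copies}(2). In $v_{c,l}^*u_gv_{c,l}$, with $1\neq g\in K$, the terms with $p\neq p'$ vanish by \ref{copies}(3). Those with $p=p'$ vanish by $K$-discreteness.

For (4), \ref{copies}(2) removes the factors $z^*z$ from $v_{c,l}^*v_{c,l}$. Summing over $c$ gives
\[
H^{-1/2}\Big(\sum_p\psi_p(1)^2\otimes x_pex_p\Big)H^{-1/2}\approx H^{-1/2}eH\,H^{-1/2}\approx e .
\]

For (1), it remains to colour $1-e-\sum_sf_s\approx e_2(1-e_1)+e_1e_2(1-e_3)$. For the first term, compress the order zero maps belonging to $1-e_1$ by $e_2^{1/2}$. As $e_2$ almost commutes with their ranges, the results are close to order zero maps, by projectivity of cones over finite dimensional algebras \cite{Lor}. For the second term, precompose the approximation belonging to $1-e_3$ with $b\mapsto e_2^{1/2}e_1^{1/2}be_1^{1/2}e_2^{1/2}$.
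\end{proof}

\begin{lemma}\label{absorb}
Let $h,k$ be positive contractions and $s_1,\dots,s_L$ elements of a unital \cstar-algebra, with $kh=0$, $s_l^*s_l=h$ and $ks_l=\frac lLs_l$. Then there is a unitary $u$ with $\|uku^*-(k+h)\|\leq2/L$.
\end{lemma}
\begin{proof}
The relations imply $hs_l=0$, and $s_l^*s_{l'}=0$ for $l\neq l'$. So there is a $*$-homomorphism $\Theta$ on $C_0((0,1],M_{L+1})$ with $\Theta(t^{1/2}e_{l0})=s_l$. It satisfies $k\Theta(x)=\Theta(k_0x)$, where $k_0=\diag(0,\frac1L,\dots,1)$.

Define a path of unitaries $W_t\in M_{L+1}$, starting at $W_0=1$, which on $[\frac{l-1}L,\frac lL]$ interchanges the coordinates $0$ and $l$ by a rotation. At time $\frac lL$, the matrix $W_tk_0W_t^*$ equals $\diag(\frac lL,0,\frac1L,\dots,\frac{l-1}L,\frac{l+1}L,\dots,1)$. Each rotation mixes two entries that differ by $1/L$. So $\|W_tk_0W_t^*-k_0-te_{00}\|\leq2/L$ for all $t$. Take $u=1+\Theta(W-1)$.
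\end{proof}

\begin{theorem}\label{core}
There is a number $\const(r)$, depending only on $r$, such that $\dimnuc^{+1}(B)\leq\const(r)$.
\end{theorem}
\begin{proof}
Let $J=m|I|$ and $L\geq1$. Apply \ref{move} with $JL$ in place of $L$, and write the second index as $\lambda=(j,l)$, with $j\leq J$ and $l\leq L$.

For $c\in I_s$, consider the ideal generated by $y_{c,\lambda}$ in $\mathrm C^*(B,y_{c,\lambda})$. By (1) and (2) it lies in $\CE_s$, has $g_s$ as a unit and is annihilated by $e$. For fixed $c$ these ideals are orthogonal. Quasicentral approximate units and the $\eps$-test give positive contractions $\gamma_{c,\lambda}\in\CE_s\cap B'$, orthogonal for fixed $c$, with
\[
\gamma_{c,\lambda}v_{c,\lambda}=v_{c,\lambda},\qquad g_s\gamma_{c,\lambda}=\gamma_{c,\lambda},\qquad e\gamma_{c,\lambda}=0 .
\]
By (3), the elements $u_tv_{c,\lambda}u_t^*$, $t\in G$, commute with $A$ and have orthogonal ranges. So for $F\fin G$, the element $x=|F|^{-1/2}\sum_{t\in F}u_tv_{c,\lambda}u_t^*$ satisfies
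\[
\|u_gxu_g^*-x\|^2\leq|gF\triangle F|/|F|,\qquad x^*x=|F|^{-1}\sum_{t\in F}u_tv_{c,\lambda}^*v_{c,\lambda}u_t^* .
\]
By (4) and the $\eps$-test, we get $s_{c,\lambda},e_c\in B_\omega\cap B'$ with
\[
\gamma_{c,\lambda}s_{c,\lambda}=s_{c,\lambda},\qquad s_{c,\lambda}^*s_{c,\lambda}=e_c,\qquad\sum_ce_c=e .
\]

Put $k_{c,j}=\sum_l\frac lL\gamma_{c,(j,l)}$ and $k_s=J^{-1}\sum_{c\in I_s}\sum_jk_{c,j}$. Then $k_s\leq g_s/m\leq f_s$, and
\[
1=\Big(1-e-\sum_sf_s\Big)+\sum_s(f_s-k_s)+\sum_{c\in I}\sum_{j\leq J}\frac1J(k_{c,j}+e_c).
\]
The first term is $C$-coloured. Each of $f_s-k_s$ and $k_{c,j}$ is a positive contraction $f\in B_\omega\cap B'$ such that $fB$ lies in a tame algebra. It is therefore $(r+1)$-coloured, as in the proof of \ref{castle}(2). By \ref{absorb}, applied in $B_\omega\cap B'$, each $k_{c,j}+e_c$ is within $2/L$ of an $(r+1)$-coloured element.

So $1$ is within $2|I|/L$ of an element with $\const(r)=C+(r+1)(m+J|I|)$ colours. This number does not depend on $L$. Hence $1$ is $\const(r)$-coloured, which is the assertion.
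\end{proof}


\section{Crossed products by actions of finite Rokhlin dimension}

We now drop the standing assumptions on $A$. Given a cocycle action $(\alpha,w):G\curvearrowright A$ with $\dimnuc(A)\leq r$, call a subalgebra $D\subset A$ \emph{suitable} if it is separable, $\alpha$-invariant, closed under multiplication by the cocycle unitaries and their adjoints, and of nuclear dimension at most $r$. Every countable subset of $A$ lies in a suitable subalgebra, by \cite[2.3, 2.6]{WZ10} and a countable iteration.

\begin{theorem}\label{product}
Let $G$ be a countable amenable group acting freely on a zero-dimensional compact metrizable space $Y$, and let $(\alpha,w):G\curvearrowright A$ be a cocycle action with $\dimnuc(A)\leq r$. Then the diagonal cocycle action satisfies $\dimnuc^{+1}((A\otimes C(Y))\rtimes G)\leq\const(r)$.
\end{theorem}
\begin{proof}
We use the permanence properties of \cite[Section 2]{WZ10}. Passing to suitable subalgebras, we may assume that $A$ is separable. By the Packer--Raeburn stabilization trick \cite[3.4]{PR}, the induced cocycle action on $A\otimes\mathcal K$ is exterior equivalent to a genuine action. The same unitaries untwist the diagonal cocycle action. So the stabilization of our crossed product is an ideal in $\big((A\otimes\mathcal K)^\sim\otimes C(Y)\big)\rtimes G$. The coefficient algebra here has nuclear dimension at most $r$, and \ref{core} applies.
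\end{proof}

Recall from \cite[Sections 2 and 4]{SWZ} that a \emph{regular approximation} $\sigma=(G_n)$ is a decreasing sequence of finite-index subgroups such that each $g\neq1$ acts without fixed points on some $G/G_n$. One has $\dimrok(\alpha,\sigma)\leq d$ if for every $n$ and every separable invariant subalgebra $D$ closed under multiplication by the cocycle, there are equivariant c.p.c.\ order zero maps
\[
\phi_0,\dots,\phi_d:C(G/G_n)\to(A_\infty\cap D')/\operatorname{Ann}(D,A_\infty)\qquad\text{with}\quad\sum_l\phi_l(1)=1 .
\]

\begin{theorem}\label{main}
Let $G$ be a countable, amenable, residually finite group with a regular approximation $\sigma$, and let $(\alpha,w):G\curvearrowright A$ be a cocycle action with $\dimnuc(A)\leq r$. Then
\[
\dimnuc^{+1}(A\rtimes_{\alpha,w}G)\leq\const(r)\cdot\dimrok^{+1}(\alpha,\sigma).
\]
\end{theorem}
\begin{proof}
Assume that $d=\dimrok(\alpha,\sigma)$ is finite. It suffices to approximate a finite subset $S$ of $D\rtimes G\subset A\rtimes G$, where $D$ is suitable. The action on $Y=\varprojlim G/G_n$ is free. By \ref{product}, the set $S$ has arbitrarily good approximations in $(D\otimes C(Y))\rtimes G$ with $\const(r)$ colours. This algebra is the closure of the increasing union of the algebras $B_n=(D\otimes C(G/G_n))\rtimes G$. By projectivity of cones, we may assume that the order zero maps take values in one $B_n$.

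Take $\phi_0,\dots,\phi_d$ for this $n$ and $D$. Each $\phi_l$ induces an equivariant $*$-homomorphism $C_0(0,1]\otimes D\otimes C(G/G_n)\to A_\infty$, compatible with multiplication by the cocycle. Passing to crossed products gives c.p.c.\ order zero maps
\[
\Phi_l:B_n\to(A\rtimes G)_\infty,\qquad(a\otimes f)u_g\mapsto\phi_l(f)au_g ,
\]
whose sum restricts to the inclusion on $D\rtimes G$. Compose the order zero maps of our approximation with the $\Phi_l$, and extend the downward map from $D\rtimes G$ to $A\rtimes G$ by Arveson's theorem. We obtain an approximation of $S$ by $(d+1)\const(r)$ order zero maps into $(A\rtimes G)_\infty$. Lifting these maps, as in \cite[5.1]{SWZ}, finishes the proof.
\end{proof}

\begin{rem}\label{sharp}
Amenability is necessary. For any countable residually finite $G$, the action on $C(Y)$, $Y=\varprojlim G/G_n$, has Rokhlin dimension $0$ along $\sigma$, and $\dimnuc C(Y)=0$. The invariant probability measure gives a conditional expectation from the reduced crossed product onto $\mathrm C^*_r(G)$. So the crossed product, full or reduced, is nuclear only if $G$ is amenable.

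The dependence on $r$ is also necessary. The translation action on $c_0(G)\otimes C([0,1]^r)$ has Rokhlin dimension $0$, and its crossed product has nuclear dimension $r$. We do not know the optimal value of $\const(r)$.
\end{rem}

Our last statement is the only one that relies on a preprint. By \cite[Theorem 1.1]{OAI1}, a separable \cstar-algebra of finite nuclear dimension without nonzero elementary subquotients is $\CZ$-stable and has nuclear dimension at most one.

\begin{cor}\label{Zstable}
In the setting of \ref{main}, let $A$ be separable and $\dimrok(\alpha,\sigma)<\infty$. If $A$, or just $A\rtimes_{\alpha,w}G$, has no nonzero elementary subquotients, then $A\rtimes_{\alpha,w}G$ is $\CZ$-stable and has nuclear dimension at most one.
\end{cor}
\begin{proof}
By \ref{main} and the quoted theorem, we only have to show that the hypothesis on $A$ implies the one on the crossed product. Let $K\fin G$, and choose $n$ so that no nontrivial element of $K$ fixes a point of $G/G_n$. With $D=A$ in the last proof, consider
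\[
b\mapsto\sum_l\Phi_l\Big(\sum_{y\in G/G_n}1_y\,b\,1_y\Big).
\]
This map has norm at most $d+1$, and it sends each ideal $J\subset A\rtimes G$ into $J_\infty$. On elements supported in $K$ it agrees with the conditional expectation onto $A$. So the expectation maps $J$ into itself, and by amenability $J=(J\cap A)\rtimes G$.

Every subquotient of $A\rtimes G$ is thus the crossed product of a subquotient of $A$. If the former is nonzero and elementary, then the latter is a nonzero algebra of compact operators, and so has a nonzero elementary ideal.
\end{proof}


\end{document}
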